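\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Err}{\mathcal E}

\title{Bounded and unbounded solutions of semilinear Duffing equations at resonance with oscillating nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\ddot x+n^2x+g(x)+\psi'(x)=p(t)$, with $g$ bounded and $\psi$, $p$ periodic, under the Lazer--Leach condition. Wang, Piao and Wang asserted that all solutions are then bounded, whatever $\psi$ is. We show that this holds for every $\psi$ if and only if $\int_0^{2\pi}p(t)e^{int}dt=0$. In all other cases an arbitrarily small term $\psi=\lambda\cos\xi x$ produces a solution growing like $t^{6/11}$, and no solution grows faster. We also prove boundedness, for merely integrable $p$, when the harmonics of $\psi$ above an explicit frequency are small or absent. For $n=1$ this frequency is sharp.

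\medskip\noindent{\it Keywords}: boundedness; unbounded solutions; Lazer--Leach condition; oscillating nonlinearities; passage through resonance; Moser's theorem.

\noindent{\it Mathematics Subject Classification}: 34C15, 70H08.
\end{abstract}

\section{Introduction and the main results}

A resonant force drives every solution of a linear oscillator to infinity, but a bounded nonlinearity may detune the oscillator and stop this growth. We ask when it does so for
\begin{equation}\label{eq}
\ddot x+n^2x+g(x)+\psi'(x)=p(t),\qquad n\in\mathbb N^+,
\end{equation}
where $g$ has finite limits $g(\pm\infty)$, $\psi$ has period $T$ and $p$ has period $2\pi$. Put
$$D=\frac1n\Big|\int_0^{2\pi}p(t)e^{int}dt\Big|.$$
This is the amplitude that the linear oscillator can gain in one period.

In 1969, Lazer and Leach \cite{LL} found a periodic solution for $\psi=0$ under the condition
\begin{equation}\label{LL}
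nD<2|g(+\infty)-g(-\infty)|.
\end{equation}
Alonso and Ortega \cite{AO} showed that the reverse strict inequality gives unbounded solutions, also in the presence of $\psi$. Ortega \cite{O2} proved that \eqref{LL} implies the boundedness of all solutions when $\psi=0$, $g$ is a piecewise linear saturation and $p\in C^5$. Liu \cite{Liu} did so for $\psi=0$, $p\in C^7$ and $g\in C^6$ with $x^kg^{(k)}(x)\to0$ for $1\le k\le6$. For related resonant equations see \cite{XW,ZZ,LiLi}, and for rough forcing in the superlinear case see \cite{Yuan,Lai}.

Wang, Piao and Wang \cite[Theorem 1.1]{WPW} then stated that \eqref{LL} implies boundedness for every periodic $\psi$, provided $g,\psi'\in C^{18}$, $p\in C^{14}$ and $x^kg^{(k)}(x)\to0$ for $1\le k\le 18$. We show that this statement is false when $D>0$, even for analytic data, and we prove results that replace it. Throughout we assume:
\begin{itemize}
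\item[$(H_1)$] $g\in C^5(\R)$, the limits $g(\pm\infty)$ are finite, and $xg^{(k)}(x)\to0$ as $|x|\to\infty$ for $1\le k\le5$;
\item[$(H_2)$] $p\in L^1(\R/2\pi\Z)$, and \eqref{LL} holds;
\item[$(H_3)$] $\psi\in C^9(\R/T\Z)$ has mean zero.
\end{itemize}
Write $\psi=\sum c_\xi e^{i\xi x}$, with $\xi\in\frac{2\pi}T\Z\setminus\{0\}$. We call $\xi$ a \emph{frequency} of $\psi$ if $c_\xi\ne0$. A solution is \emph{bounded} if $\sup_{t\in\R}(|x|+|\dot x|)<\infty$.

\begin{theorem}\label{T1}
Let $D>0$.

{\rm(i)} Every solution of \eqref{eq} satisfies $|x(t)|+|\dot x(t)|=O(|t|^{6/11})$ as $|t|\to\infty$.

{\rm(ii)} Let $D/T$ be rational. Then for every $\psi$ outside a proper closed linear subspace of the space in $(H_3)$, some solution satisfies
$$c\,t^{6/11}\le|x(t)|+|\dot x(t)|\le C\,t^{6/11}\qquad\text{for all large }t,$$
with $c>0$. For a suitable $\xi$ this applies to $\psi=\lambda\cos\xi x$ with any $\lambda\ne0$.
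\end{theorem}

For the positive result, let $\psi_{\rm hi}$ be the sum of the harmonics of $\psi$ with $|\xi|D\ge2\pi$, and put
$$d(\xi)=\dist(\xi D,2\pi\Z),\qquad \|\psi\|_*=\sum_{c_\xi\ne0}|c_\xi|\,|\xi|^8\,d(\xi)^{-1/4}\in[0,\infty].$$
Since $\sum|c_\xi||\xi|^8<\infty$, integration in $D$ shows that $\|\psi\|_*$ is finite for almost every $D$.

\begin{theorem}\label{T2}
For every $M$ there is $\delta=\delta(n,g,p,T,M)>0$ such that all solutions of \eqref{eq} are bounded whenever $\|\psi\|_*\le M$ and $\|\psi_{\rm hi}\|_*\le\delta$. In particular, they are bounded in each of the following cases:

{\rm(a)} $\psi=0$;

{\rm(b)} $D>0$ and all frequencies of $\psi$ satisfy $|\xi|<2\pi/D$, with no restriction on the size of $\psi$;

{\rm(c)} $\psi=\lambda\psi_0$, where $\|\psi_0\|_*<\infty$ and $|\lambda|$ is small.
\end{theorem}

Case (a) extends Liu's theorem from $p\in C^7$ to $p\in L^1$, under weaker conditions on $g$. The next theorem shows that, for $n=1$, the threshold in (b) is sharp and the smallness in (c) is needed.

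\begin{theorem}\label{T3}
Let $n=1$, $D>0$, and let $\psi_0$ be a trigonometric polynomial with a frequency $\xi\ge2\pi/D$. For all but finitely many $x_0\in[0,T)$, and for all sufficiently large $|\lambda|$, equation \eqref{eq} with $\psi(x)=\lambda\psi_0(x+x_0)$ has a solution with $|x|+|\dot x|\to\infty$ as $t\to+\infty$.
\end{theorem}

When $D=0$ the assertion of \cite{WPW} survives. We give an independent proof, with less smoothness.

\begin{theorem}\label{T4}
Let $D=0$, $p\in C^9$, $\psi\in C^{12}$, $g\in C^9$, and $xg^{(k)}(x)\to0$ for $1\le k\le9$. Then all solutions of \eqref{eq} are bounded.
\end{theorem}

Taking $T=D$ in Theorem \ref{T1}, we obtain:

\begin{corollary}
Let $g$ and $p$ satisfy \eqref{LL} and the other hypotheses of \cite[Theorem 1.1]{WPW}. All solutions of \eqref{eq} are bounded for every smooth periodic $\psi$ if and only if $\int_0^{2\pi}p(t)e^{int}dt=0$.
\end{corollary}

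\begin{example}\label{ex}
The equation
$$\ddot x+x+2\arctan x+\lambda(\cos x+\sin x)=\beta\cos t,\qquad 0<\beta<4,$$
satisfies \eqref{LL}, with $D=\pi\beta$. If $\beta<2$, all solutions are bounded, for every $\lambda$. If $\beta=2$, some solution grows like $t^{6/11}$, for every $\lambda\neq0$. If $\beta>2$, all solutions are bounded for small $|\lambda|$, and some solution grows like $t^{1/2}$ for large $|\lambda|$. The unbounded cases are checked at the end of Section \ref{s5}.
\end{example}

\begin{remark}
The faulty step in \cite{WPW} is in the proof of its Lemma 4.7. In the notation used there, a term with $p$ derivatives of $R_6$ in the action is bounded by $CI_6^{-1/2+p-k}$, where $k$ counts derivatives in $I_6$, and then by $CI_6^{-1/2}$. This requires $p\le k$. However, one derivative in $t_6$ gives $p=1$ and $k=0$, and $\partial_{t_6}N$ really has order $I_6^2$ when $D>0$.
\end{remark}

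\begin{remark}
We do not decide boundedness for intermediate sizes of $\psi_{\rm hi}$, and we do not treat equality in \eqref{LL}. For $n\ge2$ we prove Theorem \ref{T3} only under the non-vanishing conditions stated in Section \ref{s5}.
\end{remark}

The mechanism is the following. A solution of large amplitude $R$ has a slowly rotating phase $\theta$, and its amplitude changes by about $D\cos\theta$ per period. The term $\psi$ acts mainly at the turning points, with impulses of size $R^{-1/2}$. These usually cancel, but they add up when $D\cos\theta$ is a multiple of a wavelength of $\psi$. The coherence lasts for about $R^{1/2}$ periods in general, and for about $R^{2/3}$ periods if it occurs at $\cos\theta=\pm1$. The adiabatic invariant then jumps by order $1$ or $R^{1/6}$, respectively.

This is a case of scattering on resonance, which is well known for slow--fast systems; see Neishtadt and Vasiliev \cite{NV}. We select favourable jumps by nested intervals, a device used for Duffing equations by Levi and You \cite{LY} and by Lai \cite{Lai}. For boundedness we pass to a limit of the return map over a whole revolution of $\theta$, in the spirit of de Simoi and Dolgopyat \cite{dSD}. In that argument we differentiate only with respect to Cartesian initial data at a fixed time, so no smoothness of $p$ is needed.

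Section \ref{s2} describes one half-turn of a large solution. Section \ref{s3} sums the oscillating terms and proves Theorem \ref{T1}(i). Theorem \ref{T2} is proved in Section \ref{s4}, Theorems \ref{T1}(ii) and \ref{T3} in Section \ref{s5}, and Theorem \ref{T4} in Section \ref{s6}. One lemma is proved in the Appendix.

\section{Polar coordinates and the half-turn map}\label{s2}

Take $nt$ as the new time, divide $g,\psi,p$ by $n^2$, add the same constant to $g$ and $p$, and shift time. Then \eqref{eq} becomes
$$\ddot x+x+f(x)=\beta\cos t+p_0(t),\qquad f=g+\psi',\qquad g(\pm\infty)=\pm\sigma\gamma/2.$$
Here $\gamma>0$, $\sigma=\pm1$, $\beta=D/(\pi n)$, and $p_0$ has period $2\pi n$ with $\int_0^{2\pi n}p_0e^{it}dt=0$. All solutions are global. Put
$$b=\frac{\pi\beta}2=\frac D{2n},\qquad \ell(\theta)=\gamma-b\sin\theta.$$
Condition \eqref{LL} says that $b<\gamma$, that is, $\ell>0$.

Fix a $2\pi n$-periodic solution $q$ of $\ddot q+q=p_0$. Its derivative is absolutely continuous. Let $u=x-q$, $G(x)=\int_0^xg$, $F=G+\psi$ and $E=\frac12(u^2+\dot u^2)+F(x)$. Then
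\begin{equation}\label{uE}
\ddot u+u=\beta\cos t-f(x),\qquad \dot E=\beta\dot u\cos t+f(x)\dot q.
\end{equation}

Write $(u,\dot u)$ as a positive multiple of $(\sin\varphi,\cos\varphi)$. At large amplitude $\dot\varphi$ is close to $1$. Let $t_j$ be the time at which $\varphi=j\pi$, and put
$$\epsilon_j=(-1)^j,\qquad r_j=\sqrt{2E(t_j)},\qquad \theta_j=\sigma(j\pi-t_j).$$
Let $t_j^*\in[t_j,t_{j+1}]$ be a point where $\epsilon_jx$ is maximal, and let $a_j$ be this maximum.

All estimates refer to $r_j\asymp R\to\infty$ and are uniform in the solution. Constants in $O(\cdot)$ depend only on $n,g,p,T$. Those in $O_\psi(\cdot)$ may also depend on an upper bound for $\sum|c_\xi||\xi|^8$. The rate in $o(\cdot)$, and how large $R$ must be, may depend on $\psi$. Since $f$ is bounded, $\dot u(t_j)=\epsilon_jr_j+O_\psi(R^{-1})$ and $a_j=r_j+O_\psi(1)$. Likewise $t_{j+1}-t_j-\pi$ and $t_j^*-t_j-\pi/2$ are $O_\psi(R^{-1})$.

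Define the real periodic functions
$$\Phi_j(a)=\sum_\xi\nu_\xi\,c_{\epsilon_j\xi}\,e^{i\xi a},\qquad \nu_\xi=\sqrt{2\pi/|\xi|}\;e^{-i\pi\operatorname{sgn}(\xi)/4}.$$

\begin{lemma}\label{L1}
Let $\phi$ be a function on $[t_j,t_{j+1}]$, and let $1\le m\le6$.

{\rm(a)} For $m\le5$, the integrals of $|g^{(m)}(x)|$ and of $|g^{(m)}(x)\sin(t_{j+1}-t)|$ over $[t_j,t_{j+1}]$ are $O_\psi(R^{-1}\log R)$ and $o(R^{-1})$, respectively.

{\rm(b)} Over any subinterval, $\int\psi^{(m)}(x)\phi\,dt=O_\psi(R^{-1/2})(\sup|\phi|+\operatorname{Var}\phi)$.

{\rm(c)} $\int_{t_j}^{t_j^*}\psi^{(m)}(x)\phi\sin(t_j^*-t)\,dt=O_\psi(R^{-1})\|\phi\|_{C^1}$.

{\rm(d)} $\int_{t_j}^{t_{j+1}}\psi^{(m)}(x)\phi\sin(t_{j+1}-t)\,dt=\epsilon_j^m\,r_j^{-1/2}\,\Phi_j^{(m)}(a_j)\,\phi(t_j^*)+o(R^{-1})\|\phi\|_{C^2}$.
\end{lemma}

See the Appendix for the proof. Next put
$$\Gamma(r)=\frac\sigma2\int_0^\pi\big(g(r\sin s)-g(-r\sin s)\big)\sin s\,ds,$$
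and let $\widetilde\Gamma$ be the same integral with the sum in place of the difference. By $(H_1)$, $\Gamma\to\gamma$, $\widetilde\Gamma\to0$, and both derivatives are $o(1/r)$.

\begin{lemma}\label{L2}
Let $e_j=\sigma r_j^{-1/2}\Phi_j'(a_j)+\epsilon_j\widetilde\Gamma(r_j)$ and $\kappa(\theta)=\beta\int_0^{\pi/2}\cos(s-\sigma\theta)\cos s\,ds$. Then
\begin{align}
r_{j+1}-r_j&=b\cos\theta_j+O(R^{-1}),\label{r}\\
r_j(\theta_{j+1}-\theta_j)&=\Gamma(r_j)-b\sin\theta_j+e_j+O(R^{-1}),\label{th}\\
a_j&=r_j+\epsilon_jq(j\pi+\tfrac\pi2-\sigma\theta_j)+\kappa(\theta_j)-G(\epsilon_jr_j)/r_j+O_\psi(R^{-1}).\label{a}
\end{align}
\end{lemma}

\begin{proof}
Variation of constants and Lemma \ref{L1}(b) give, on $[t_j,t_{j+1}]$,
$$u=\epsilon_jr_j\sin(t-t_j)+O(1),\qquad\dot u=\epsilon_jr_j\cos(t-t_j)+O(1).$$
In particular $t_{j+1}-t_j-\pi=-\sigma(\theta_{j+1}-\theta_j)=O(R^{-1})$. By Lemma \ref{L1}(b) again, $\int f(x)\dot q\,dt=O(1)$. Integrating $\dot E$ gives $r_{j+1}^2-r_j^2=2br_j\cos\theta_j+O(1)$, hence \eqref{r}.

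The equation $u(t_{j+1})=0$ reads
$$\dot u(t_j)\sin\big(\sigma(\theta_{j+1}-\theta_j)\big)=\int_{t_j}^{t_{j+1}}\big(f(x)-\beta\cos t\big)\sin(t_{j+1}-t)\,dt.$$
Multiply by $\sigma\epsilon_j$. The cosine contributes $-b\sin\theta_j+O(R^{-1})$. The term $g$ contributes $\Gamma(r_j)+\epsilon_j\widetilde\Gamma(r_j)+O(R^{-1})$, because $|g'(x)|\le C/(1+|x|)$. Lemma \ref{L1}(d) evaluates the term $\psi'$. This proves \eqref{th}.

Finally, $\dot x(t_j^*)=0$, so $E(t_j^*)=\frac12u(t_j^*)^2+G(\epsilon_jr_j)+O_\psi(1)$. Integrating $\dot E$ gives $E(t_j^*)=\frac12r_j^2+r_j\kappa(\theta_j)+O_\psi(1)$. Solving for $|u(t_j^*)|$ and adding $\epsilon_jq(t_j^*)$ yields \eqref{a}.
\end{proof}

Since $e_j=o(1)$, we have
\begin{equation}\label{slow}
r_j(\theta_{j+1}-\theta_j)=\ell(\theta_j)+o(1).
\end{equation}
So $\theta_j$ increases, and by \eqref{r} the increments of $\log(r_j\ell(\theta_j))$ are $o(\theta_{j+1}-\theta_j)$. An \emph{arc} is a set of consecutive indices along which $\theta_j$ increases by at most $4\pi$. On an arc, $r_j\ell(\theta_j)=R(1+o(1))$ for a single number $R$, which we call its \emph{height}. An arc has $O(R)$ indices, and a full revolution of $\theta_j$ takes a time of order $R$. Pairing consecutive terms shows that $\sum\epsilon_j\widetilde\Gamma(r_j)=o(1)$ on every arc.

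\section{The oscillating terms}\label{s3}

\subsection{Exponential sums}

In this subsection $D>0$. Put $w_j(\xi)=r_j^{-1/2}c_{\epsilon_j\xi}e^{i\xi a_j}$, so that
$$r_j^{-1/2}\Phi_j^{(m)}(a_j)=\sum_\xi(i\xi)^m\nu_\xi w_j(\xi).$$
An angle $\theta$ is \emph{resonant} for $\xi$ if $\xi D\cos\theta\in2\pi\Z$.

\begin{lemma}\label{L3}
There is $C=O_\psi(1)$ such that, for all $\xi$ and all arcs of height $R$:

{\rm(a)} $|\sum_jw_j(\xi)|\le C|c_\xi|\xi^2\min\{d(\xi)^{-1/4},R^{1/6}\}$;

{\rm(b)} if $\dist(\xi D\cos\theta_j,2\pi\Z)\ge\delta$ along the arc, then $|\sum_jw_j(\xi)|\le C|c_\xi|\xi^2\delta^{-1}R^{-1/2}$.
\end{lemma}

\begin{proof}
Restrict $j$ to one class modulo $2n$. By Lemma \ref{L2}, $a_{j+2n}-a_j=D\cos\theta_j+O_\psi(R^{-1})$. Choose $\tilde a_j$ with $\tilde a_{j+2n}-\tilde a_j=D\cos\theta_j$. Then $r_j^{-1/2}e^{i\xi(a_j-\tilde a_j)}$ has supremum and total variation $O_\psi(|\xi|R^{-1/2})$. By summation by parts, it remains to bound $\sum e^{i\xi\tilde a_j}$ over subarcs.

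Cut the arc into $O(|\xi|)$ pieces, on each of which $\omega_j=\xi D\cos\theta_j$ is monotone and stays between consecutive multiples of $2\pi$. On each piece, the indices with $\dist(\omega_j,2\pi\Z)\ge\delta$ contribute $O(1/\delta)$. This is the Kusmin--Landau inequality; it follows by summing by parts in $e^{i\xi\tilde a_j}=(e^{i\xi\tilde a_{j+2n}}-e^{i\xi\tilde a_j})/(e^{i\omega_j}-1)$. Thus (b) holds.

The remaining indices of a piece correspond to angles of total measure $O(\delta^{1/2})$. This measure is also $O(\delta d(\xi)^{-1/2})$. Indeed, for $\delta\ge d(\xi)/2$ this follows from the first bound, and for $\delta<d(\xi)/2$ we have $|\xi D\sin\theta|\ge c\,d(\xi)^{1/2}$ at those angles. Hence, for $\delta\le1$,
$$\Big|\sum e^{i\xi\tilde a_j}\Big|\le C|\xi|\big(\delta^{-1}+R\min\{\delta^{1/2},\delta d(\xi)^{-1/2}\}\big).$$
The choices $\delta=R^{-2/3}$ and $\delta=d(\xi)^{1/4}R^{-1/2}$ give (a).
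\end{proof}

Summing over $\xi$, we get on every arc
\begin{equation}\label{sum}
\sum_jr_j^{-1/2}\Phi_j^{(m)}(a_j)=O_\psi\big(\min\{\|\psi\|_*,R^{1/6}\}\big),\qquad1\le m\le6.
\end{equation}
The part of this sum that comes from $\psi_{\rm hi}$ is $O_\psi(\|\psi_{\rm hi}\|_*)$.

We now evaluate the passage through a resonant angle $\theta_*$. Extend $r_j$ and $\theta_j$ to real $j$ by linear interpolation, and define $j_*$ by $\theta_{j_*}=\theta_*$. The \emph{phase at $\theta_*$} is
$$\zeta=r_{j_*}-j_*b\cos\theta_*.$$
It is a real number that depends continuously on the initial data. Put
\begin{equation}\label{A}
A_\xi(\theta_*)=\sum_{j=0}^{2n-1}c_{\epsilon_j\xi}\exp\Big(i\xi\big(jb\cos\theta_*+\epsilon_jq(j\pi+\tfrac\pi2-\sigma\theta_*)\big)\Big).
\end{equation}
Because $\theta_*$ is resonant, the summand has period $2n$ in $j$. Shifting $j$ by $2\sigma$ gives
\begin{equation}\label{Aper}
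A_\xi(\theta_*+2\pi)=e^{2i\sigma\xi b\cos\theta_*}A_\xi(\theta_*).
\end{equation}

\begin{lemma}\label{L4}
Fix $\xi$ and a resonant angle $\theta_*$. Let $\mu=1$ if $\sin\theta_*\neq0$, and $\mu=R^{1/6}$ if $\sin\theta_*=0$. For small fixed $\delta>0$,
$$\sum_{|\theta_j-\theta_*|\le\delta}w_j(\xi)=\mu\big(k_\xi(\theta_*)A_\xi(\theta_*)e^{i\xi\zeta}+o(1)\big),$$
where $k_\xi(\theta_*)\ne0$ is independent of $\psi$ and unchanged by $\theta_*\mapsto\theta_*+2\pi$. Sums over subarcs of this range have modulus at most $\mu(C_{\xi,\theta_*}|A_\xi(\theta_*)|+o(1))$.
\end{lemma}

\begin{proof}
Put $v=(j-j_*)/(\mu R^{1/2})$ and $\ell_*=\ell(\theta_*)$, and fix a large $L$. For $|v|\ge L$, the distance in Lemma \ref{L3}(b) is at least $cLR^{-1/2}$ in the first case and $cL^2R^{-2/3}$ in the second. So these indices contribute at most $C\mu/L$.

For $|v|\le L$, \eqref{slow} gives $\theta_j-\theta_*=(j-j_*)\ell_*^2R^{-1}(1+o(1))$. Summing \eqref{r}, we find
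$$r_j=\zeta+jb\cos\theta_*-\Pi(v)+o(1),$$
where $\Pi(v)=\frac12b\ell_*^2\sin\theta_*\,v^2$ in the first case and $\Pi(v)=\frac16b\ell_*^4\cos\theta_*\,v^3$ in the second. Insert this in \eqref{a}, use $G(\pm r)/r\to\sigma\gamma/2$, and group the indices in blocks of length $2n$. The sum over $v_1\le v\le v_2$ becomes a Riemann sum, equal to
$$\mu\,\frac{\ell_*^{1/2}}{2n}\,e^{i\xi(\kappa(\theta_*)-\sigma\gamma/2)}A_\xi(\theta_*)\,e^{i\xi\zeta}\int_{v_1}^{v_2}e^{-i\xi\Pi(v)}dv+o(\mu).$$
These integrals are bounded, and the Fresnel and Airy integrals over $\R$ are nonzero. Let $R\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{The adiabatic invariant}

Now let $D\ge0$. Put $\mathcal G(r)=\int_0^r\Gamma$ and
$$J_j=\mathcal G(r_j)-br_j\sin\theta_j.$$
On an arc of height $R$ we have $J_j=R(1+o(1))$. For large $J$, let $\bar r(\theta,J)$ be the large solution of $\mathcal G(\bar r)-b\bar r\sin\theta=J$, and put $W(\theta,J)=\bar r/(\Gamma(\bar r)-b\sin\theta)$. Then
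\begin{equation}\label{W}
\partial_J\bar r=\ell^{-1}+o(1),\qquad\partial_JW=\ell^{-2}+o(1),\qquad \partial_\theta\bar r,\ \partial_\theta W=O(J).
\end{equation}

\begin{lemma}\label{L5}
Let $h_j=(\Gamma(r_j)-b\sin\theta_j)^{-1}$. On an arc, with sums over $j_0\le j<j_1$,
\begin{align*}
J_{j_1}-J_{j_0}&=-\sum b\cos\theta_j\,e_j+O(1),\\
j_1-j_0&=\sum W(\theta_j,J_j)(\theta_{j+1}-\theta_j)-\sum h_je_j+O(1).
\end{align*}
\end{lemma}

\begin{proof}
Taylor's formula, \eqref{r} and \eqref{th} give $J_{j+1}-J_j=-b\cos\theta_j\,e_j+O(R^{-1})$. Multiplying \eqref{th} by $h_j$ gives $W(\theta_j,J_j)(\theta_{j+1}-\theta_j)=1+h_je_j+O(R^{-1})$. Sum these $O(R)$ relations.
\end{proof}

The weights $\cos\theta_j$ and $h_j$ have increments $O(R^{-1})$, so summation by parts applies. If $\|\psi\|_*\le M$, then \eqref{sum} and \eqref{W} yield
\begin{equation}\label{adiab}
J_{j_1}=J_{j_0}+O_M(1),\qquad j_1-j_0=\int_{\theta_{j_0}}^{\theta_{j_1}}W(\theta,J_{j_0})\,d\theta+O_M(1).
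\end{equation}
This also holds for $D=0$, since $\|\psi\|_*<\infty$ then forces $\psi=0$.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
By \eqref{sum} and Lemma \ref{L5}, $J$ changes by $O_\psi(J^{1/6})$ on an arc. So $J^{11/6}$ changes by $O_\psi(J)$ in a revolution, which lasts a time of order $J$. Given $t>0$, go back to the last time at which the amplitude was below a fixed large constant, or to time $0$. Cutting the intervening motion into revolutions gives $J^{11/6}\le C(1+t)$. For $t<0$, reverse time.
\end{proof}

\section{Existence of invariant curves}\label{s4}

We use the small twist theorem of Moser \cite{Mo} in the $C^4$ form that follows from Herman's work \cite{He}; see also \cite{O1,O2}. A map of an annulus has the \emph{intersection property} if every essential Jordan curve meets its image.

\begin{theorem}\label{twist}
There is $\varepsilon_0>0$ with the following property. Let $\alpha\in\R$ and $0<\delta\le1$. Suppose that
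$$(s,y)\mapsto\big(s+\alpha+\delta y+\delta f_1(s,y),\ y+\delta f_2(s,y)\big)$$
is a $C^4$ embedding of $\R/\Z\times[-1,1]$ in $\R/\Z\times\R$ with the intersection property, and that $\|f_1\|_{C^4}+\|f_2\|_{C^4}\le\varepsilon_0$. Then the graph of some continuous function $y(s)$ is invariant.
\end{theorem}

In this section $\|\psi\|_*\le M$, and all constants may depend on $M$.

\subsection{The variational equations}

Let the initial point $(u(0),\dot u(0))$ move at unit speed along a line, with parameter $\varsigma$, and put $y_k=\partial_\varsigma^kx|_{\varsigma=0}$. The quantities $t_j,r_j,\theta_j$ belong to the solution with $\varsigma=0$ and are not differentiated. Define
$$\eta_j^k=\sigma\epsilon_jy_k(t_j),\qquad\rho_j^k=r_j^{-1}\,\partial_\varsigma^kE\big|_{t=t_j,\,\varsigma=0},\qquad\mathcal L_j=\ell(\theta_j)\rho_j^1-b\cos\theta_j\,\eta_j^1.$$

\begin{lemma}\label{L6}
On an arc starting at time $O(1)$, $y_k$ and $\dot y_k$ are $O(1)$ for $1\le k\le5$. Moreover, $\mathcal L_j$ varies by at most $C\|\psi_{\rm hi}\|_*+o(1)$.
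\end{lemma}

\begin{proof}
We show by induction on $k$ that $\eta_j^k,\rho_j^k=O(1)$ and $\rho^k_{j+1}-\rho^k_j=O(R^{-1})$. Drop the index $k$ from $\eta,\rho$, and put $Y_j=1+|\eta_j|+|\rho_j|$. At the first index, $Y_j=O(1)$. We have
$$\ddot y_k+y_k=-\partial_\varsigma^k[f(x)]=-\sum_{m=1}^kf^{(m)}(x)B_{k,m}(y_1,\dots,y_k).$$
Here the Bell polynomial $B_{k,m}$ is homogeneous of degree $m$, $B_{k,1}=y_k$, and the others do not involve $y_k$.

Since $u(t_j)=0$, we have $\rho_j=\epsilon_j\dot y_k(t_j)+O(Y_j/R)$. On $[t_j,t_{j+1}]$, the $C^2$ norm of $y_k$ is $O(Y_j)$. Variation of constants and Lemma \ref{L1}(a)--(c) give
\begin{align}
\dot y_k(t)&=-\sigma\eta_j\sin(t+\sigma\theta_j)+\rho_j\cos(t+\sigma\theta_j)+o(Y_j),\label{ydot}\\
y_k(t_j^*)&=\epsilon_j\rho_j+O(Y_jR^{-1}\log R).\label{ystar}
\end{align}
Differentiate the equation for $\dot E$ in \eqref{uE} $k$ times and integrate over the half-turn. The integral of $\partial_\varsigma^k[f(x)]\dot q$ is $o(Y_j)$ by Lemma \ref{L1}(a),(b). So \eqref{ydot} gives
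$$r_{j+1}\rho_{j+1}-r_j\rho_j=b(\rho_j\cos\theta_j-\eta_j\sin\theta_j)+o(Y_j),$$
and by \eqref{r},
\begin{equation}\label{rho}
\rho_{j+1}=\rho_j-\frac{b\sin\theta_j}{r_j}\,\eta_j+o(Y_j/R).
\end{equation}
Next compute $y_k(t_{j+1})$ by variation of constants. Using \eqref{slow}, \eqref{ystar} and Lemma \ref{L1}(a),(d), we obtain
\begin{equation}\label{eta}
\eta_{j+1}=\eta_j-\frac{\ell(\theta_j)}{r_j}\,\rho_j+\sigma\sum_{m=1}^kr_j^{-1/2}\Phi_j^{(m+1)}(a_j)\,B_{k,m}(\rho_j^1,\dots,\rho_j^k)+o(Y_j/R).
\end{equation}

Sum \eqref{eta} over $j$, treating the oscillating terms by summation by parts and \eqref{sum}. For $m\ge2$, the weights $B_{k,m}$ have bounded variation by induction. For $m=1$, the weight is $\rho_j$, whose increments are $O(Y_j/R)$ by \eqref{rho}. Therefore $Y_j\le C+CR^{-1}\sum_{i<j}Y_i$. An arc has $O(R)$ indices, so Gronwall's inequality completes the induction.

For $k=1$, \eqref{slow}, \eqref{rho} and \eqref{eta} give
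$$\mathcal L_{j+1}-\mathcal L_j=-\sigma b\cos\theta_j\,\rho_j\,r_j^{-1/2}\Phi_j''(a_j)+o(R^{-1}).$$
The part $\psi_{\rm hi}$ contributes at most $C\|\psi_{\rm hi}\|_*$ to the sum. The other frequencies are finite in number and resonant only where $\cos\theta=0$. On the subarcs where $|\cos\theta_j|\le\delta$, the weight $\rho_j\cos\theta_j$ has supremum and variation $O(\delta)$, so they contribute $O(\delta)$. Elsewhere they contribute $o(1)$, by Lemma \ref{L3}(b). Let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Suppose the theorem fails. Then there are $\psi_\nu$ with $\|\psi_\nu\|_*\le M$ and $\|(\psi_\nu)_{\rm hi}\|_*\to0$, each of which has an unbounded solution. Let $z_\nu$ be its initial point. Let $P_\nu$ be the map of the $(u,\dot u)$-plane from time $0$ to time $2\pi n$. It is an area-preserving $C^5$ diffeomorphism. Choose $R_\nu\to\infty$ so fast that $|z_\nu|=o(R_\nu)$ and that the terms $o(1)$ in all our estimates tend to $0$ with $\nu$.

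\medskip\noindent{\it Step 1. A limit of the return maps.}
Use the affine coordinates
$$s=\frac{\sigma u}{2n\gamma},\qquad I=\gamma\dot u-b\sigma u-R_\nu,$$
and put $J^\nu=\mathcal G(R_\nu/\gamma)$. For initial points with $(s,I)$ in a bounded set,
\begin{equation}\label{chart}
r_0\theta_0=2n\gamma s+o(1),\qquad J_0=J^\nu+I+o(1).
\end{equation}
Conversely, bounds on $r_0\theta_0$ and $J_0-J^\nu$ bound $(s,I)$. The same relations hold at time $2\pi nN$ after one revolution, with the index $j=2nN+2\sigma$ and with $\theta_j-2\pi$ in place of $\theta_0$.

By Lemma \ref{L2}, $P_\nu$ converges locally uniformly to $\mathcal T(s,I)=(s+1,I)$. Choose integers $N_\nu$ with $2nN_\nu=\int_0^{2\pi}W(\theta,J^\nu)\,d\theta+O(1)$. By \eqref{W}, \eqref{adiab} and \eqref{chart}, on each bounded set and for large $\nu$,
\begin{equation}\label{ret}
P_\nu^{N_\nu}(s,I)=\Big(s-\frac I{2n}\int_0^{2\pi}\ell^{-2}d\theta,\ I\Big)+O(1).
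\end{equation}
The constant here does not depend on the bounded set.

Lemma \ref{L6} bounds all directional derivatives of $P_\nu$ and $P_\nu^{N_\nu}$ up to order five, hence all partial derivatives up to that order. Along a subsequence, $P_\nu\to\mathcal T$ and $P_\nu^{N_\nu}\to Q$ in $C^4_{\rm loc}(\R^2)$. At both ends of the revolution, $\mathcal L_j$ equals $\partial_\varsigma I+o(1)$. So Lemma \ref{L6} shows that $I\circ Q-I$ is a constant $c_0$. Since $Q$ preserves area,
$$Q(s,I)=(s+\omega(I),\,I+c_0),\qquad\omega\in C^4.$$
By \eqref{ret}, $\omega$ is not constant. Fix $I_0$ with $\omega'(I_0)\ne0$.

\medskip\noindent{\it Step 2. A map of an annulus.}
Fix a rectangle containing $[-2,3]\times[I_0-1,I_0+1]$ and its $Q$-image, with a wide margin. Take a smooth, compactly supported $\chi=\chi(s)\ge0$ with $\sum_k\chi(s+k)=1$. On the rectangle put
$$h_\nu(z)=\frac{\sum_k\chi(P_\nu^kz)\,\mathcal T^{-k}P_\nu^kz}{\sum_k\chi(P_\nu^kz)}.$$
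Here $k$ runs over a fixed finite range, so large that the end terms vanish. Then $h_\nu\to\mathrm{id}$ in $C^4$ and $h_\nu\circ P_\nu=\mathcal T\circ h_\nu$. Thus $Q_\nu=h_\nu P_\nu^{N_\nu}h_\nu^{-1}$ commutes with $\mathcal T$. It defines an embedding of $\R/\Z\times[I_0-1,I_0+1]$, and $Q_\nu\to Q$ in $C^4$. It preserves the image of the area form under $h_\nu$, which is $\mathcal T$-invariant.

We check that $Q_\nu$ has zero flux. Let $\alpha=I\,ds$, and write $P_\nu^*\alpha-\alpha=dS$ on $\R^2$. For a path $\Sigma$ from $z$ to $P_\nu z$, put $\mathcal A(\Sigma)=\int_\Sigma\alpha-S(z)$. Then $\mathcal A(P_\nu\Sigma)=\mathcal A(\Sigma)$. Suppose $\Sigma,\Sigma'$ are two such paths in the rectangle, and $\Sigma''$ joins their initial points. Then $\mathcal A(\Sigma')-\mathcal A(\Sigma)$ is the integral of $\alpha$ over the loop $\Sigma''+\Sigma'-P_\nu\Sigma''-\Sigma$. By Stokes' theorem, this is the signed area between the two corresponding closed curves in the annulus.

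Take $\Sigma=h_\nu^{-1}([0,1]\times\{I_0\})$ and $\Sigma'=P_\nu^{N_\nu}\Sigma$. We see that the signed area between the circle $I=I_0$ and its $Q_\nu$-image is zero. Hence $Q_\nu$ has the intersection property, and in the limit $c_0=0$. With a small fixed $\delta$, use $y=(\omega(I)-\omega(I_0))/\delta$ as a coordinate. Theorem \ref{twist} gives a $Q_\nu$-invariant graph for large $\nu$.

\medskip\noindent{\it Step 3. Confinement.}
Fix such a $\nu$ and write $N=N_\nu$. Let $\Sigma_0$ be the $h_\nu$-preimage of the part of the graph over $[0,1]$, and let $\Sigma_k=P_\nu^k\Sigma_0$. Then $h_\nu(\Sigma_N)$ is the part of the graph over an interval of length one. So, for some integer $m=O(1)$,
$$\Sigma_N\subset\Sigma_m\cup\Sigma_{m+1},\qquad\Sigma_{m+1}\subset\Sigma_N\cup\Sigma_{N+1}.$$
It follows that the compact set $K=\bigcup_{m\le k\le N}\Sigma_k$ satisfies $P_\nu K=K$. It avoids a disc of radius $cR_\nu$ about the origin. Since $\theta$ makes one revolution, it contains a loop winding once around that disc. The complement of the unbounded component of $\R^2\setminus K$ is therefore compact, invariant under $P_\nu$, and contains $z_\nu$. This contradicts the choice of $z_\nu$.

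Cases (a)--(c) follow at once. In (b), $\|\psi\|_*<\infty$ and $\psi_{\rm hi}=0$.\qed

\section{Unbounded solutions}\label{s5}

Let $D>0$. We treat two situations together, for any $n$.
\begin{itemize}
\item[(A)] Let $\Theta$ be the set of $\theta\in\pi\Z$ such that $A_\xi(\theta)\neq0$ for some $\xi$ with $\xi D\in2\pi\Z$. Assume $\Theta\neq\emptyset$. Put $\mu=\Lambda=R^{1/6}$.
\item[(B)] Let $\psi=\lambda\psi_0$, where $\lambda>0$ and $\psi_0$ is a trigonometric polynomial. Assume that no frequency has $\xi D\in2\pi\Z$ and that some frequency has $\xi D>2\pi$. Let $\Theta$ be the set of angles resonant for some frequency. Assume that each $\theta\in\Theta$ is resonant for a frequency $\xi$ with $A_\xi(\theta)\ne0$. Put $\mu=1$ and $\Lambda=\lambda$.
\end{itemize}
By \eqref{Aper}, $\Theta$ is $2\pi$-periodic. List it as an increasing sequence $\vartheta_i$, and put
$$\Delta(\theta)=b\cos\theta,\qquad\Delta_i=\Delta(\vartheta_i),\qquad\ell_i=\ell(\vartheta_i),\qquad L_i=\int_{\vartheta_i}^{\vartheta_{i+1}}\ell^{-2}d\theta.$$

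We write $\Err$ for any quantity of the form $O(1)+o(\mu)$. The constants in $O(1)$ are independent of $\psi$. So, given $\varepsilon>0$, we have $|\Err|\le\varepsilon\Lambda$ once $R$ is large in case (A), and once first $\lambda$ and then $R$ are large in case (B).

\subsection{Passage from one resonance to the next}

Apply Lemmas \ref{L3} and \ref{L4} to each $\xi$, and sum over $\xi$ by dominated convergence, using Lemma \ref{L3}(a). This gives three facts.
\begin{itemize}
\item[(i)] The sum of $e_j$ over any arc is $O_\psi(\mu)$.
\item[(ii)] Over an arc that stays at a fixed positive distance from $\Theta$, it is $o(\mu)$.
\item[(iii)] Over a small fixed neighbourhood of $\vartheta_i$, it is $K_i+o(\mu)$, where $K_i=\Lambda H_i(\zeta_i)$ and $\zeta_i$ is the phase at $\vartheta_i$.
\end{itemize}
Here
$$H_i(\zeta)=\sigma\sum\sqrt{-1}\,\xi\,\nu_\xi\,k_\xi(\vartheta_i)A_\xi(\vartheta_i)\,e^{\sqrt{-1}\,\xi\zeta}.$$
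The sum is over those $\xi$ for which $\vartheta_i$ is resonant, and in case (B) $A_\xi$ is computed for $\psi_0$. The function $H_i$ is real, continuous and $T$-periodic. It has mean zero and does not vanish identically. By \eqref{Aper}, there are only finitely many $H_i$ up to translation.

Fix a small $\delta_0>0$, and let $j(i)$ be the first index with $\theta_j\ge\vartheta_i-\delta_0$. Put
$$\mathcal J_i=J_{j(i)},\qquad\tau_i=j(i)+\int_{\theta_{j(i)}}^{\vartheta_i}W(\theta,\mathcal J_i)\,d\theta.$$
Thus $\tau_i$ predicts the index at which $\vartheta_i$ is reached.

\begin{lemma}\label{L7}
We have
\begin{align}
\mathcal J_{i+1}&=\mathcal J_i-\Delta_iK_i+\Err,\label{J+}\\
\tau_{i+1}&=\tau_i-K_i/\ell_i+\int_{\vartheta_i}^{\vartheta_{i+1}}W(\theta,\mathcal J_{i+1})\,d\theta+\Err,\label{t+}\\
\zeta_i&=\bar r(\vartheta_i,\mathcal J_i)-\Delta_i\tau_i+\Err.\label{z}
\end{align}
\end{lemma}

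\begin{proof}
Consider sums that start at $j(i)$ and end before $j(i+1)$. In Lemma \ref{L5} we may replace the weights $b\cos\theta_j$ and $h_j$ by $\Delta_i$ and $1/\ell_i$, at a cost $o(\mu)$. Indeed, by (i) the cost within a distance $\delta$ of $\vartheta_i$ is $O_\psi(\delta\mu)+o(\mu)$, by (ii) it is $o(\mu)$ elsewhere, and $\delta$ is arbitrary. With (iii), this gives \eqref{J+}.

Outside such a neighbourhood, $J_j=\mathcal J_i+\Err$ before $\vartheta_i$ and $J_j=\mathcal J_{i+1}+\Err$ after it. Inside, $J_j$ differs from these values by $O_\psi(\mu)$. So \eqref{W} and the second formula of Lemma \ref{L5} give \eqref{t+}.

Finally, let $e_*$ be the sum of $e_j$ from $j(i)$ up to the crossing index $j_*$. The same argument gives
$$j_*=\tau_i-e_*/\ell_i+\Err,\qquad r_{j_*}=\bar r(\vartheta_i,\mathcal J_i)-\Delta_ie_*/\ell_i+\Err.$$
The terms with $e_*$ cancel in $\zeta_i=r_{j_*}-\Delta_ij_*$, which proves \eqref{z}.
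\end{proof}

\begin{lemma}\label{L8}
The numbers $B_i=\Delta_i/\ell_{i+1}-\Delta_{i+1}/\ell_i-\Delta_i\Delta_{i+1}L_i$ are nonzero.
\end{lemma}

\begin{proof}
All integrals are over $[\vartheta_i,\vartheta_{i+1}]$. Since $(1/\ell)'=\Delta/\ell^2$,
$$B_i=\frac{\Delta_i-\Delta_{i+1}}{\ell_i}+\Delta_i\int\frac{\Delta-\Delta_{i+1}}{\ell^2}=\frac{\Delta_i-\Delta_{i+1}}{\ell_{i+1}}+\Delta_{i+1}\int\frac{\Delta-\Delta_i}{\ell^2}.$$
Hence $B_i\neq0$ if $\Delta_i=\Delta_{i+1}\ne0$ and $\Delta-\Delta_i$ has one sign on the interval. Also $B_i\ne0$ if $\Delta$ is monotone and of one sign there. In that case the two terms have the same sign in the first expression when $\Delta\ge0$, and in the second when $\Delta\le0$.

In case (B), $\Theta$ contains the zeros of $\Delta$ and points where $\Delta$ has either sign. It avoids $\pi\Z$ and is symmetric about each point of $\pi\Z$. So one of the two situations above occurs. In case (A), the first occurs unless $\Theta=\pi\Z$.

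Let $\Theta=\pi\Z$, so that $\ell_i=\gamma$. If $\Delta_i=b$, then $B_i=2b/\gamma+b^2L_i>0$. If $\Delta_i=-b$, then $b<\gamma$ gives
$$B_i=-\frac{2b}\gamma+\int_0^\pi\frac{b^2\,ds}{(\gamma+b\sin s)^2}<\frac b\gamma\Big(-2+\int_0^\pi\frac{ds}{1+\sin s}\Big)=0.\qedhere$$
\end{proof}

\subsection{Construction of an escaping solution}

\begin{lemma}\label{L9}
In case {\rm(A)}, some solution has $|x|+|\dot x|\asymp t^{6/11}$ as $t\to+\infty$. In case {\rm(B)}, if $\lambda$ is large, some solution has $|x|+|\dot x|\asymp t^{1/2}$.
\end{lemma}

\begin{proof}
Choose compact intervals $Z_i$ of length less than $T$ such that $H_i$ takes different values at the two ends of $Z_i$, and $-\Delta_iH_i>0$ on $Z_i$ if $\Delta_i\ne0$. This is possible because $H_i$ is nonzero with mean zero. We make the choice compatible with the translations relating the $H_i$. Then all constants below are uniform in $i$, and they do not depend on $\lambda$.

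Take the solutions with $\theta_0=\vartheta_0-\delta_0$ and $J_0\in[R_0,R_0+\Lambda]$, where $R_0$ is large. We construct nested compact intervals $\mathcal I_i$ of values of $J_0$ such that:
\begin{itemize}
\item[$(*)_i$] $\zeta_i(\mathcal I_i)$ is a translate of $Z_i$ by a multiple of $T$, and $\mathcal J_i,\tau_i$ vary by at most $C_0\varepsilon\Lambda$ on $\mathcal I_i$.
\end{itemize}
At stage $i$, we take for $R$ any value of $\mathcal J_i$ on $\mathcal I_i$. The constant $C_0$ is fixed first. Then we choose $\varepsilon$ small, with $C_0\varepsilon\le1$. Finally we arrange that $|\Err|\le\varepsilon\Lambda$ and $T\le\varepsilon\Lambda$ at all heights $R\ge R_0/2$. The prefix $\delta$ will denote the difference between two solutions.

By \eqref{W} and \eqref{z},
$$\delta\zeta_0=\Big(\ell_0^{-1}-\Delta_0\int_{\vartheta_0-\delta_0}^{\vartheta_0}\ell^{-2}d\theta\Big)\delta J_0+\Err.$$
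The bracket is positive because $\delta_0$ is small. So the range of $\zeta_0$ has length at least $2T$, and by continuity some subinterval $\mathcal I_0$ is mapped onto a translate of $Z_0$. On it, $\delta J_0$ and $\delta\tau_0$ are $O(\varepsilon\Lambda)$. This is $(*)_0$.

Assume $(*)_i$. For two points of $\mathcal I_i$, put
$$v=(v_1,v_2)=(\delta\mathcal J_{i+1},\ \delta\tau_i-\delta K_i/\ell_i).$$
Then $|v|\le C\Lambda$. Lemma \ref{L7} and \eqref{W} give $\delta\tau_{i+1}=v_2+L_iv_1+\Err$ and
\begin{equation}\label{forms}
\delta\zeta_i=\frac{v_1}{\ell_i}-\Delta_iv_2+\Err,\qquad\delta\zeta_{i+1}=\frac{v_1}{\ell_{i+1}}-\Delta_{i+1}(v_2+L_iv_1)+\Err.
\end{equation}
These errors do not depend on $C_0$. The two linear forms in \eqref{forms} have determinant $B_i\ne0$.

By \eqref{J+} and $(*)_i$, $v=-\delta K_i\,(\Delta_i,1/\ell_i)+O(C_0\varepsilon\Lambda)$. Therefore
$$\delta\zeta_{i+1}=-B_i\,\delta K_i+O(C_0\varepsilon\Lambda).$$
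As $K_i$ varies by at least $c\Lambda$ on $\mathcal I_i$, the interval $\zeta_{i+1}(\mathcal I_i)$ has length at least $2T$. Choose a compact interval $\mathcal I_{i+1}\subset\mathcal I_i$ that is mapped onto a translate of $Z_{i+1}$. On it, $|\delta\zeta_i|$ and $|\delta\zeta_{i+1}|$ are at most $T$. Inverting \eqref{forms} gives $|v|\le C\varepsilon\Lambda$, with $C$ independent of $C_0$. This proves $(*)_{i+1}$, provided $C_0$ was chosen large enough.

By \eqref{J+}, on $\mathcal I_i$ we have $-\varepsilon\Lambda\le\mathcal J_{i+1}-\mathcal J_i\le C\Lambda$, and $\mathcal J_{i+1}-\mathcal J_i\ge c\Lambda$ if $\Delta_i\ne0$. The latter occurs in every revolution. So each revolution increases $J$ by an amount of order $\Lambda$. In particular the height stays above $R_0/2$, and the induction continues.

Take a point of $\bigcap_i\mathcal I_i$. A revolution lasts a time of order $J$. During it, $J^{11/6}$ in case (A), or $J^2$ in case (B), increases by an amount of order $J$. Since $|x|+|\dot x|\asymp J$, the lemma follows.
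\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
The numbers $A_\xi(\theta)$ are continuous linear functionals of $\psi$. So the functions $\psi$ for which (A) fails form a closed linear subspace. As $D/T$ is rational, there is a positive $\xi_0\in\frac{2\pi}T\Z$ with $\xi_0b\in2\pi\Z$. By Dirichlet's approximation theorem, some positive multiple $\xi$ of $\xi_0$ puts all $2n$ numbers $\xi q(j\pi+\frac\pi2)$ within distance $1$ of $2\pi\Z$. For $\psi=\cos\xi x$, every term of $A_\xi(0)$ then has positive real part. Hence (A) holds for all nonzero multiples of this $\psi$, and Lemma \ref{L9} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $n=1$, and let $c_\xi$ now denote the coefficients of $\psi_0$. For $\psi_0(\cdot+x_0)$, formula \eqref{A} reads
$$A_\xi(\theta)=\alpha\,c_\xi e^{i\xi x_0}+\alpha'\,\overline{c_\xi}\,e^{-i\xi x_0},$$
where $\alpha,\alpha'$ have modulus one and do not depend on $x_0$. For each frequency $\xi$, this vanishes at only finitely many $x_0\in[0,T)$. There are finitely many resonant pairs $(\xi,\theta\bmod2\pi)$, so we exclude finitely many $x_0$ in all. For the others, (A) holds if some frequency has $\xi D\in2\pi\Z$, and (B) holds otherwise. Apply Lemma \ref{L9}, replacing $\psi_0$ by $-\psi_0$ if $\lambda<0$.
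\end{proof}

In Example \ref{ex} we have $q=0$ and $c_{\pm1}=-\lambda e^{\pm i\pi/4}/\sqrt2$. At a resonant angle $b\cos\theta\in\pi\Z$, so $A_1(\theta)=c_1\pm c_{-1}\neq0$. Thus (A) holds for $\beta=2$, and (B) holds for $2<\beta<4$.

\section{On the case $D=0$}\label{s6}

We prove Theorem \ref{T4}. Now $\beta=0$ and $q\in C^{11}$, and all constants may depend on $\psi$. We write $O_k(r^{-a})$ for a function of $(t,r)$, of period $2\pi n$ in $t$, whose partial derivatives of order at most $k$ are $O(r^{-a})$.

\medskip\noindent{\it Step 1. The successor map.}
Start at time $t$ with $u=0$ and $\dot u=\epsilon r$, where $\epsilon=\pm1$. Put $U(s)=u(t+s)$ and $X=U+q(t+s)$. Then $U''+U=-f(X)$. By Gronwall's inequality, $U-\epsilon r\sin s$ and its $s$-derivative are $O_9(1)$ for bounded $s$. For $\phi=\sin s$ or $\phi=\dot q(t+s)$, we claim that
$$\int_0^\pi f(X)\phi\,ds=\int_0^\pi g(\epsilon r\sin s)\phi\,ds+O_9(r^{-1/2}).$$
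Indeed, the derivatives of $g(X)-g(\epsilon r\sin s)$ in $(t,r)$ are $O(1/(1+r\sin s))$. The terms with $\psi$ are bounded as in Lemma \ref{L1}(b), whose proof applies for $m\le10$ when $\psi\in C^{12}$.

The function $Y(v)=U(\pi+v/r)$ solves $Y''=-r^{-2}\big(Y+f(Y+q(t+\pi+v/r))\big)$. So for bounded $v$ we have $Y=U(\pi)-\epsilon v+O_9(r^{-1})$, including derivatives in $v$. The next zero of $u$ is therefore at
$$t'=t+\pi+v/r,\qquad v=\epsilon U(\pi)+O_9(r^{-1}),\qquad U(\pi)=-\int_0^\pi f(X)\sin s\,ds.$$
By \eqref{uE}, the speed $r'$ at that zero satisfies
$$\tfrac12(r'^2-r^2)=F(q(t))-F(q(t+\pi))+\int_0^\pi g(\epsilon r\sin s)\,\dot q(t+s)\,ds+O_9(r^{-1/2}).$$
The explicit terms on the right have mean zero in $t$. Composing $2n$ half-turns gives a map $S$ of the cylinder $\R/2\pi n\Z\times(r_*,\infty)$:
$$t_1=t+\omega_0(r)+O_8(r^{-3/2}),\qquad r_1=r+r^{-1}\kappa_0(t,r)+O_8(r^{-3/2}).$$
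Here $\omega_0=-2n\sigma\Gamma(r)/r$, the function $\kappa_0=O_9(1)$ has mean zero in $t$, and $\partial_r\kappa_0=O_8(r^{-1})$. By the Poincar\'e--Cartan invariant, $S$ preserves $\oint r^2dt$. So it has the intersection property.

\medskip\noindent{\it Step 2. Averaging.}
Put $J=r-K(t,r)$, where $\partial_tK=\kappa_0/(r\omega_0)$ and $K(0,r)=0$. Then $K=O_9(1)$ and $\partial_rK=O_8(r^{-1})$. The map takes the form
\begin{equation}\label{nf}
t_1=t+\omega(J)+X_1,\qquad J_1=J+\chi(J)+X_2,\qquad X_1,X_2=O_m(J^{-a}),
\end{equation}
with $\omega-\omega_0$ and $\chi$ of class $O_m(J^{-3/2})$, and with $(m,a)=(8,\frac32)$.

Given \eqref{nf} with $a\ge\frac32$, let $[X]$ be the $t$-average of $X=(X_1,X_2)$, and put $V=\omega^{-1}\int_0^t(X-[X])\,dt$. Both $V$ and $\partial_tV$ are $O_m(J^{1-a})$, and
$$V(t_1,J_1)-V(t,J)=\omega\,\partial_tV+O_{m-1}(J^{-a-1/2}).$$
Also $\omega',\chi'=O_{m-1}(J^{-3/2})$. So in the variables $(t,J)-V$ the map again has the form \eqref{nf}, with $[X]$ added to $(\omega,\chi)$ and with $(m,a)$ replaced by $(m-1,a+\frac12)$. Four such steps lead to $(m,a)=(4,\frac72)$. The intersection property then forces $\chi=O(J^{-7/2})$.

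\medskip\noindent{\it Step 3. The twist.}
Since $J\omega(J)\to-2n\sigma\gamma\ne0$, the mean value theorem gives arbitrarily large $J_0$ with $|\omega'(J_0)|\ge cJ_0^{-2}$. Put $J=J_0+hy$ with $|y|\le1$ and $h=\pm J_0^{-5/8}$. Choose the sign so that $\delta=h\omega'(J_0)$ is positive; then $\delta\ge cJ_0^{-21/8}$.

The fourth $y$-derivative of $\chi$ is $O(J_0^{-4})$. By interpolation, $\chi=O(J_0^{-7/2})$ in $C^4$ as a function of $y$. Hence, in the $C^4$ norm in $(t,y)$,
$$t_1=t+\omega(J_0)+\delta y+O(J_0^{-22/8}),\qquad y_1=y+O(J_0^{-23/8}).$$
Both errors are $o(\delta)$. After rescaling $t$, Theorem \ref{twist} gives invariant curves of $S$ at arbitrarily large heights. An orbit of $S$ cannot cross such a curve, and the amplitude changes by $O(1)$ between returns. So all solutions are bounded.\qed

\section{Appendix: proof of Lemma \ref{L1}}

Write $t=t_j^*+s$ and $x=\epsilon_ja_j\cos s+h(s)$. The endpoints of the half-turn are $s=\pm\frac\pi2+O_\psi(R^{-1})$. We have $h(0)=h'(0)=0$ and $h''+h=\beta\cos t+p_0-f(x)$. Thus $h,h'=O_\psi(1)$ and $|h''|\le|p_0|+O_\psi(1)$. Constants below may depend on $\psi$ as in $O_\psi$.

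(a) We have $1+|x|\asymp1+R|\cos s|$ and $|g^{(m)}(x)|\le C/(1+|x|)$, which gives the first bound. Also $|\sin(t_{j+1}-t)|\le C(1+|x|)/R$. The function $(1+|x|)|g^{(m)}(x)|$ is bounded and tends to $0$ uniformly away from the endpoints. This gives the second bound.

For the rest, expand $\psi^{(m)}$ in its Fourier series. With $\Omega=\epsilon_j\xi a_j$, we have $e^{i\xi x}=e^{i\Omega\cos s}e^{i\xi h}$, and the last factor has variation $O(|\xi|)$.

(b) By van der Corput's lemma, $\int e^{i\Omega\cos s}ds=O(|\Omega|^{-1/2})$ over any subinterval. So the harmonic $\xi$ contributes at most $C|c_\xi||\xi|^{m+1/2}R^{-1/2}(\sup|\phi|+\operatorname{Var}\phi)$. Sum over $\xi$.

(c) Integrate by parts once, using
\begin{equation}\label{ibp}
e^{i\Omega\cos s}\sin s=\frac i\Omega\,\frac d{ds}e^{i\Omega\cos s}.
\end{equation}

(d) Assume $\|\phi\|_{C^2}\le1$. Put $A(s)=e^{i\xi h}\phi\sin(t_{j+1}-t)$, and define $B$ by $A=A(0)\cos s+B\sin s$. Then $A(0)=\phi(t_j^*)+O(R^{-2})$. By stationary phase,
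$$\int e^{i\Omega\cos s}\cos s\,ds=\sqrt{2\pi/|\Omega|}\;e^{i\Omega-i\pi\operatorname{sgn}(\Omega)/4}+O(R^{-3/2}).$$
Multiply by $c_\xi(i\xi)^mA(0)$ and sum, replacing $\xi$ by $\epsilon_j\xi$. Since $a_j^{-1/2}=r_j^{-1/2}+O(R^{-3/2})$, this gives the main term of (d).

At both endpoints $B=O(R^{-1})$. By \eqref{ibp}, the remainder for the harmonic $\xi$ is
$$-\frac i\Omega\int B'e^{i\Omega\cos s}ds+O(R^{-2}).$$
Direct differentiation shows that
$$B'(s)=\frac1{\sin^2s}\int_0^s(A''+A)(v)\sin v\,dv.$$
By Fubini's theorem,
$$\int_{|s|\le\delta}|B'|\,ds\le C\int_{|s|\le\delta}|A''+A|\,ds\le C\xi^2\Big(\delta+\int_{|s|\le\delta}|p_0(t_j^*+s)|\,ds\Big).$$
This tends to $0$ with $\delta$, uniformly in $t_j^*$. On $|s|\ge\delta$, the function $B'$ has supremum and variation at most $C_\delta\xi^2$, so its oscillatory integral there tends to $0$ as $R\to\infty$.

The remainder is therefore $O(|\xi|/R)$ for all $\xi$, and $o(R^{-1})$ for each fixed $\xi$. Since $\sum|c_\xi||\xi|^7<\infty$, dominated convergence completes the proof.\qed

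\end{document}
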